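# Excited Brownian motion with unbounded or random excitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raimond and Schapira characterised recurrence and positive speed for excited Brownian motion whose excitation is bounded and spatially homogeneous. We show that their theorem holds for every locally square integrable homogeneous excitation; in particular, the process never explodes. We also answer their question about bounded trajectories. We then treat stationary ergodic excitations of either sign, including the critical cases. The same method gives the recurrence threshold for excited random walks in stationary ergodic environments with boundedly many cookies of either sign.

## 1. Introduction

Excited Brownian motion is a weak solution of
$$X_t=B_t+\int_0^t\varphi(X_s,L_s^{X_s})\,ds, \tag{1}$$
where $B$ is a Brownian motion and $L^x_t$ is the local time of $X$. Put $h(x,l)=\int_0^l\varphi(x,u)\,du$. We call $X$ *recurrent* if $\limsup X=+\infty$ and $\liminf X=-\infty$. The process $-X$ corresponds to the *mirror* excitation $-\varphi(-x,l)$.

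We call $\varphi$ *homogeneous* if it does not depend on $x$. In that case set
$$m(z)=\exp\Big(-\int_0^z\frac{h(l)}l\,dl\Big),\qquad C_j^\pm=\int_0^\infty z^{j-1}m(z)^{\pm1}\,dz\quad(j=1,2).$$

### Known results

Norris, Rogers and Williams [NRW] introduced (1) and proved a Ray–Knight theorem for it. For continuous homogeneous $\varphi\ge0$ with integral larger than 1 they proved transience, and under a monotonicity assumption a law of large numbers.

Raimond and Schapira [RS] proved Theorem A below for *bounded* $\varphi$. Their extensions to locally bounded $\varphi$ need one-sided conditions: $\liminf h>0$ to construct the process on the line, and a lower bound on $\varphi$ to obtain positive speed. For inhomogeneous $\varphi\ge0$ they gave a sufficient condition for recurrence. At the end of their Section 6 they ask whether the process reflected at 0 can be well defined and stay bounded.

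More is known for excited random walks. Let $\delta$ be the mean total drift per site.

- For stationary ergodic environments with *nonnegative* cookies, recurrence is equivalent to $\delta\le1$ (Zerner [Z]).
- For *i.i.d.* bounded stacks of signed cookies, recurrence is equivalent to $|\delta|\le1$ and zero speed to $|\delta|\le2$ (Kosygina and Zerner [KZ1], after Basdevant and Singh [BS]).
- Travers [T] extended these two criteria to uniformly ergodic Markov environments. He records as open whether the recurrence threshold holds for general stationary ergodic bounded stacks of signed cookies.

### New results

**Theorem A.** *Let $\varphi\in L^2_{\rm loc}([0,\infty))$ be homogeneous. Then (1) has a weak solution defined for all times, unique in law. At most one of $C_1^\pm$ is finite, and almost surely:*

1. *if $C_1^+=C_1^-=\infty$, then $X$ is recurrent and $X_t/t\to0$;*
2. *if $C_1^\pm<\infty$, then $X_t\to\pm\infty$ and $X_t/t\to\pm C_1^\pm/C_2^\pm$, which is nonzero exactly when $C_2^\pm<\infty$.*

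No condition on the sign or growth of $\varphi$ is imposed. The reflected process behaves differently. Put
$$G_\pm(z)=\int_0^zm^{\pm1},\qquad J_k=\int_1^\infty z^{k-1}\frac{G_+(z)}{m(z)}\,dz.$$

**Theorem A′.** *Let $\varphi$ be as in Theorem A, with $C_1^+=\infty$. The supremum of the process reflected at 0 is a.s. finite if $J_0<\infty$ and a.s. infinite otherwise. Its lifetime is a.s. finite if $J_1<\infty$ and a.s. infinite otherwise. In particular, for $\varphi(l)=-l^\alpha$ with $0<\alpha\le1$, it exists for all times and is a.s. bounded.*

We next drop homogeneity. Let $(\theta_x)_{x\in\mathbb R}$ be a measurable, measure-preserving, ergodic flow on $(\Omega,\mathbb P)$, and let $\varphi_\omega(x,l)=\varphi_{\theta_x\omega}(0,l)$ be jointly measurable. Assume that for some constant $\Lambda$,
$$|\varphi|\le\Lambda,\qquad \mathbb E\sup_l|h(0,l)|<\infty,\qquad \delta_0:=\lim_{l\to\infty}h(0,l)\text{ exists a.s.}\tag{H}$$
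Put $\delta=\mathbb E\delta_0$. By mirror symmetry we may assume $\delta\ge0$. At the critical values we use the following condition:
$$\text{for some constant }M,\text{ a.s. } h(0,l)\le\delta_0\text{ for all }l\ge M.\tag{E}$$
It holds if $\varphi\ge0$, and also if $\varphi$ has arbitrary sign and vanishes for $l\ge M$. Let $\alpha(r)$ be the strong mixing coefficient of $(h(x,\cdot))_x$ at distance $r$.

We write $P_\omega,E_\omega$ for the law and expectation given $\omega$, and $P,E$ for their averages over $\omega$.

**Theorem B.** *Assume (H) and $\delta\ge0$. Then $X_t/t\to v:=1/E[L^0_\infty]$ a.s. Moreover:*

1. *If $\delta>1$, then $X_t\to+\infty$ a.s. If $\delta<1$, or if $\delta=1$ and (E) holds, then $X$ is a.s. recurrent.*
2. *If $\delta<2$, or if $\delta=2$ and (E) holds, then $v=0$.*
3. *If $\delta>2$, $h$ is bounded and $\int_0^\infty\alpha(r)\,dr<\infty$, then $v>0$.*

Parts 1 and 2 need no mixing. Condition (E) cannot be omitted: by Theorem A, a homogeneous $h$ equal to $j+2/\log l$ for large $l$ gives transience when $j=1$ and positive speed when $j=2$. Nor can mixing be omitted from part 3. If $\varphi_\omega$ vanishes for $0<x<R(\omega)$, then $E_\omega L^0_\infty\ge2R$, so $\mathbb ER=\infty$ forces $v=0$ however large $\delta$ is.

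Finally, consider the walk on $\mathbb Z$ that steps right with probability $\omega(x,i)$ on its $i$-th visit to $x$, and left otherwise.

**Theorem C.** *Let $(\omega(x,\cdot))_{x\in\mathbb Z}$ be stationary and ergodic, with $0<\omega(x,i)<1$ and $\omega(x,i)=1/2$ for $i>M$, where $M\ge1$ is constant. Put $\delta_x=\sum_i(2\omega(x,i)-1)$ and suppose $\delta=\mathbb E\delta_0\ge0$. Then statements 1–3 of Theorem B hold for the walk and its speed $v$, with two changes:*

- *(E) is replaced by uniform ellipticity: $c\le\omega(x,i)\le1-c$ for a constant $c>0$;*
- *the hypotheses of part 3 are $\delta>2$ and summability of the strong mixing coefficients of $(\delta_x)$.*

This settles the recurrence question recorded in [T], except at $|\delta|=1$ without uniform ellipticity.

The main new tool for Theorems B and C is Lemma 4. It cuts the local time at a *quantile of its law given the environment*. The event of exceeding this quantile has the same probability in every environment, so the total drift averages exactly to $\delta$ on it.

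We use standard facts on stochastic calculus and one-dimensional diffusions from [RY, IM].

## 2. Construction and Ray–Knight theorem

Call $\varphi$ *admissible* if $\sup_x\int_0^n\varphi(x,l)^2dl<\infty$ for every $n$. Let $\mathsf Q$ be Wiener measure and $T_a$ the hitting time of $a$. The occupation formula [RY, Exercise VI.1.15] gives
$$\int_0^tg(X_s,L_s^{X_s})\,ds=\int_{\mathbb R}dx\int_0^{L_t^x}g(x,l)\,dl.$$
Hence, for $g\in L^2(\mathbb R\times\mathbb R_+)$, the integral $I(g)=\int_0^\infty g(X_s,L_s^{X_s})\,dX_s$ has total bracket $\|g\|^2$ under $\mathsf Q$. This is the white noise of [AHS]. By Girsanov's theorem, $X$ solves (1) with excitation $g$ under
$$P^g=\exp\big(I(g)-\tfrac12\|g\|^2\big)\,\mathsf Q .$$

For admissible $\varphi$, put
$$\varphi_n=\varphi1_{[-n,n]\times[0,n]},\qquad\sigma_n=\inf\{t:|X_t|\vee\sup_xL^x_t\ge n\}.$$
Any solution of (1) agrees in law with $P^{\varphi_n}$ up to $\sigma_n$, which gives uniqueness.

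Call $\varphi$ *conservative* if $P^{\varphi_n}(\sigma_n\le t)\to0$ for every $t$. The Girsanov exponential of $\varphi$ is then a true martingale and defines a global solution $P^\varphi$. Bounded $\varphi$ are conservative by Novikov's criterion. Call $\varphi$ *good* if it is conservative and $P^\varphi(T_a<\infty)=1$ for all $a>0$.

The *part above* $y$ of $X$ is obtained by deleting the time spent below $y$ and subtracting $y$. The part below is defined similarly. Under $\mathsf Q$, the two parts are independent reflected Brownian motions. If $g$ is supported on one side of $y$, then $I(g)$ is a function of the corresponding part. The density of $P^g$ therefore factorises, and the two parts remain independent under $P^g$.

For $a>0$ consider the equation
$$dZ_s=2\sqrt{Z_s}\,d\beta_s+2\big(1_{s<a}-h(a-s,Z_s)\big)ds,\qquad Z_0=0.\tag2$$
Since $h(x,z)^2/z\le\int_0^z\varphi(x,l)^2dl$, Girsanov's theorem gives a Markov solution, unique in law up to explosion. We say that $Z$ is *absorbed* if it reaches 0 after time $a$ without exploding.

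**Lemma 1.** *Let $\varphi$ be admissible.*

1. *If $\varphi\in L^2$, then $(L^{a-s}_{T_a})_{s\ge0}$ has the law of $Z$ under $P^\varphi$.*
2. *If $\varphi$ is conservative, then $P^\varphi(T_a<\infty)$ is the probability that $Z$ is absorbed. If it equals 1, the conclusion of part 1 holds.*
3. *If $Z$ is a.s. absorbed for every $a$, and $\int_0^aZ_s\,ds\to\infty$ in probability as $a\to\infty$, then $\varphi$ is good.*

*Proof.* We follow [NRW] and [RY, §XI.2]. Work under $\mathsf Q$, and let $\mathcal E_s$ be generated by the part above $a-s$. Put
$$Z_s=L^{a-s}_{T_a},\qquad N_s=\int_0^{T_a}1_{X_t>a-s}\,dX_t,\qquad H_s=I(\varphi1_{x>a-s}).$$
Tanaka's formula gives $Z_s=2(s\wedge a)-2N_s$. These processes are $(\mathcal E_s)$-adapted and have continuous versions.

Every bounded $\mathcal E_s$-measurable variable is a constant plus a stochastic integral against $1_{X>a-s}\,dX$. The increments of $N$ and $H$ after $s$ are square integrable stochastic integrals against $1_{X\le a-s}\,dX$. By Itô's formula, so are the products of these increments minus their brackets. Thus $N$ and $H$ are $(\mathcal E_s)$-martingales, and the occupation formula gives
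$$\langle N\rangle_s=\int_0^sZ_r\,dr,\qquad\langle N,H\rangle_s=\int_0^sh(a-r,Z_r)\,dr,\qquad\langle H\rangle_\infty=\|\varphi\|^2.$$
Girsanov's theorem in the filtration $(\mathcal E_s)$ proves part 1.

For $n>a$, the event $\{T_a<\sigma_n\}$ says that the local time profile stays below $n$ and is absorbed before time $a+n$. In that region, (2) is the same for $\varphi$ and $\varphi_n$. Letting $n\to\infty$ proves part 2.

If $Z$ is a.s. absorbed, then $P^{\varphi_n}(T_a<\sigma_n)\to1$. Since $T_a\ge\int_0^aL^x_{T_a}dx$,
$$\limsup_nP^{\varphi_n}(\sigma_n\le t)\le\Pr\Big(\int_0^aZ_s\,ds\le t\Big).$$
This proves part 3. ∎

For $x\ge0$, let $X^{[x]}$ be the family, indexed by $K>0$, of the parts above $x$ of the path stopped at $T_{x+K}$.

**Lemma 2.** *If $\varphi$ is good, then $X^{[x]}$ is independent of $\mathcal F_{T_x}$. Its law depends only on the function $(y,l)\mapsto\varphi(x+y,l)$, $y>0$.*

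*Proof.* Fix $K$. Under $P^{\varphi_n}$, both statements for the path stopped at $T_{x+K}$ follow from the factorisation of the density, since the path before $T_x$ belongs to the part below $x$. Since $P^\varphi(T_{x+K}<\sigma_n)\to1$, we have $P^{\varphi_n}\to P^\varphi$ in total variation on $\mathcal F_{T_{x+K}}$. ∎

## 3. A law of large numbers

Write $\varphi^+=\varphi1_{x>0}$ and $\zeta=L^0_\infty$.

**Proposition 3.** *Let $\varphi$ be as in Theorem A or satisfy (H). Run $X$ with excitation $\varphi$ or $\varphi^+$, and suppose that this excitation is a.s. good. Then:*

1. *Either $\zeta=\infty$ a.s., or a.s. $\zeta<\infty$ and $X_t\to+\infty$.*
2. *Almost surely, $a^{-1}\int_0^aL^x_{T_a}dx\to E\zeta$.*
3. *Almost surely $\limsup X_t/t\le1/E\zeta$. In the second case of part 1, $X_t/t\to1/E\zeta$ a.s.*

*Proof.* By Lemma 2, $(\theta_x\omega,X^{[x]})_{x\ge0}$ is stationary under $P$.

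*Part 1.* Fix $d,r>0$. The probability that $Z$, started at time $a-d$ from a value at most $r$, exceeds $n$ by time $a$ tends to 0 as $n\to\infty$, uniformly in $a$ and in the starting value. For bounded $\varphi$ this follows from $|h(x,z)|\le\Lambda z$. For homogeneous $\varphi$ it follows from non-explosion and the strong Markov property at level $r$. Letting $a\to\infty$ in Lemma 1, we get
$$\sup_{0\le x\le d}L^x_\infty<\infty\quad\text{a.s. on }\{L^d_\infty<\infty\}.$$
Tanaka's formula gives
$$(X_t\wedge d)^+=\int_0^t1_{(0,d]}(X_s)\,dX_s+\tfrac12(L^0_t-L^d_t).$$
On $\{L^d_\infty<\infty\}$ the martingale part has finite total bracket and the drift converges absolutely. So $(X_t\wedge d)^+$ converges, and its limit is $d$ because $\sup X=\infty$. Thus, almost surely,
$$\{L^d_\infty<\infty\}\subset\{\liminf X\ge d\}\subset\{\zeta<\infty\}.$$
The outer events have equal probability by stationarity. Hence all these events coincide a.s. with $\{X_t\to+\infty\}$.

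By Lemma 2 this event is $P_\omega$-independent of $\mathcal F_{T_d}$ for every integer $d$, so its $P_\omega$-probability is 0 or 1. That probability is a.s. invariant under each $\theta_d$, hence constant.

*Part 2.* For an integer $K$, the variables $\int_k^{k+1}(L^x_{T_{x+K}}\wedge K)\,dx$, $k\ge0$, are bounded and $(K+1)$-dependent under $P_\omega$. Apply the strong law to the centred variables and the ergodic theorem to their means. This gives
$$\liminf_a\frac1a\int_0^aL^x_{T_a}dx\ge E[L^0_{T_K}\wedge K],$$
and the right side increases to $E\zeta$.

If $E\zeta<\infty$, then $a^{-1}\int_0^aL^x_\infty dx$ converges by stationarity to a variable of mean $E\zeta$. By the lower bound, that variable equals $E\zeta$. This gives the upper bound.

*Part 3.* The difference $T_a-\int_0^aL^x_{T_a}dx$ is nonnegative, and it is bounded if $X\to+\infty$. So part 3 holds with $\max_{s\le t}X_s$ in place of $X_t$.

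In the transient case, let $\chi_K(x)$ be the indicator that $X_t>x$ for all $t\ge T_{x+K}$. By stationarity, $a^{-1}\int_0^a\chi_K$ converges to a $[0,1]$-valued variable of mean $E\chi_K(0)$. This mean tends to 1 as $K\to\infty$, so a.s. the limit is positive for some $K$.

For each $\varepsilon>0$ and all large $a$, there is therefore an $x\in[(1-\varepsilon)a,a-K]$ with $\chi_K(x)=1$. Hence $X_t>(1-\varepsilon)a$ for all $t\ge T_a$, which completes the proof. ∎

## 4. Unbounded excitation

### Proof of Theorem A

Since $m+1/m\ge2$, one of $C_1^\pm$ is infinite. By symmetry assume $C_1^-=G_-(\infty)=\infty$. We check the hypotheses of Lemma 1(3).

Before time $a$, the process $Z$ has generator $f\mapsto\frac2m(zmf')'$. Its scale density is $1/(zm)$, its speed density is proportional to $m$, and 0 is an entrance boundary. By Feller's test it can explode only if $J_0<\infty$. But Cauchy–Schwarz gives $G_+(z)G_-(z)\ge z^2$, so
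$$J_0\ge\int_1^\infty\frac{z\,G_-'(z)}{G_-(z)}\,dz\ge\int_1^\infty(\log G_-)'=\infty .$$
Thus this diffusion does not explode. Run forever, it is recurrent or tends to $+\infty$, so $\int_0^aZ_s\,ds\to\infty$.

After time $a$, the generator is $2zf''-2hf'$, with scale function $G_-$. We have $G_-(\infty)=\infty$, and 0 is accessible because $m(0)=1$. So $Z$ is a.s. absorbed. Hence $\varphi$ is good, and in particular (1) has a global solution.

Suppose $C_1^+<\infty$. Cauchy–Schwarz and $\int_1^\infty z^{-1/2}dz=\infty$ give $\int_1^\infty dz/(zm)=\infty$. The first diffusion is then positive recurrent and converges in law to the density $m/C_1^+$. Since $L^0_{T_a}$ has the law of $Z_a$, this is the density of $\zeta$. Proposition 3 gives $X_t\to+\infty$ and $X_t/t\to C_1^+/C_2^+$.

Suppose $C_1^+=\infty$. Then the mirror excitation is also good, so $X$ hits every level and is recurrent. Proposition 3, applied to $X$ and $-X$, gives $\zeta=\infty$ and $X_t/t\to0$. ∎

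### Proof of Theorem A′

Apply Lemma 1 to the mirror of $\varphi^+$. Before time $a$, the process $Z$ is a two-dimensional squared Bessel process. Afterwards it is a diffusion $Y$ with generator $2zf''+2hf'$. The scale function $G_+$ of $Y$ is unbounded, so $Y$ is absorbed. Hence the mirror of $\varphi^+$ is good.

By Tanaka's formula and a time change, the part above 0 of $X$ under $P^{\varphi^+}$ is the reflected process. Its lifetime is $\tau=\int_0^\infty L^x_\infty dx$. It cannot be continued past $\tau$, since $L^0_\infty=\infty$.

The profile $(L^x_{T_{-a}})_{x\ge0}$ is a copy of $Y$ started from $L^0_{T_{-a}}$, and $L^0_{T_{-a}}\to\infty$. So $\sup X$ is the increasing limit of the absorption times of these copies, and $\tau$ is the increasing limit of their integrals.

The integral of $Y$ is the absorption time of its time change whose generator is divided by $z$. The speed densities of $Y$ and of this time change are proportional to $1/(zm)$ and $1/m$. Thus $\infty$ is an entrance boundary for them exactly when $J_0<\infty$ and $J_1<\infty$, respectively, and is natural otherwise.

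As the starting point tends to $\infty$, absorption times are tight in the entrance case and tend to infinity in probability in the natural case. This proves both criteria.

For $\varphi(l)=-l^\alpha$ with $\alpha>0$, we have $G_+(z)/m(z)\sim(\alpha+1)z^{-\alpha}$. So $J_0<\infty$, while $J_1=\infty$ exactly when $\alpha\le1$. ∎

## 5. Proof of Theorem B

Until §5.4 we use the excitation $\varphi^+$. Since $|h(x,z)|\le\Lambda z$, the process $Z$ does not explode, and its moments on $[0,a]$ are bounded uniformly in $\omega$. After time $a$ it is a squared Bessel process of dimension 0. So $\varphi^+$ is good by Lemma 1(2), and Proposition 3 applies.

Put $\zeta_s=L^0_{T_s}$, so that $\zeta_s\uparrow\zeta$. By Lemma 2, for $s\le a$,
$$\text{the $P_\omega$-law of }Z_s=L^{a-s}_{T_a}\text{ is the $P_{\theta_{a-s}\omega}$-law of }\zeta_s.\tag3$$

### 5.1 First moments

For $f\in C^2$ with $f',f''$ bounded, Itô's formula and (3) give
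$$Ef(\zeta_a)-f(0)=2\int_0^aE\big[\zeta_sf''(\zeta_s)+(1-h(0,\zeta_s))f'(\zeta_s)\big]ds.\tag4$$
For $f(z)=z$ this is a form of Zerner's drift identity [Z]. If $\zeta=\infty$, it gives $E\zeta_a/a\to2(1-\delta)$, so $\delta\le1$. Therefore **$\delta>1$ implies $\zeta<\infty$ a.s.**

Now suppose $\zeta<\infty$ a.s. Take $f(z)=z/(1+\lambda z)$ in (4), divide by $a$, and let $a\to\infty$:
$$E\frac{1-h(0,\zeta)}{(1+\lambda\zeta)^2}=E\frac{2\lambda\zeta}{(1+\lambda\zeta)^3}.$$
Letting $\lambda\downarrow0$ gives $Eh(0,\zeta)=1$. Then (4) with $f(z)=z$ gives
$$E\zeta_a=o(a).\tag5$$

### 5.2 The quantile inequality

Let $U$ be independent of everything else, with the bounded Lipschitz density $\eta(u)=ue^{-u}1_{u>0}$.

For any finite random variable $V\ge0$, the variable $V-U$ has the Lipschitz density $\rho(y)=E\eta(V-y)$. This density is positive wherever $P(V-U>y)>0$. So for each $p\in(0,1)$ there is a unique $q(p)$ with $P(V-U>q(p))=p$, and
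$$q'(p)=-1/\rho(q(p)).$$
Both $q(p)$ and $\rho(q(p))$ are continuous under weak convergence of $V$.

Write $q_\omega,\rho_\omega$ for these objects when $V$ has the $P_\omega$-law of $\zeta$.

**Lemma 4.** *If $\zeta<\infty$ a.s., then for every $p\in(0,1)$,*
$$\mathbb E\big[q_\omega(p)^+\rho_\omega(q_\omega(p))\big]\le E\big[h(0,\zeta)-1\,;\ \zeta-U>q_\omega(p)\big].\tag6$$

*Proof.* Fix $\omega$, $a$ and $p$. Let $q_s,\rho_s$ be the quantile and density associated with $Z_s$, and put
$$\Phi(s,y)=py+E_\omega(Z_s-U-y)^+.$$
This function is convex in $y$ and minimal at $y=q_s$, as in the variational formula of [RU]. Its minimum is
$$S(s)=E_\omega[Z_s-U\,;\ Z_s-U>q_s].$$
In particular $S(0)\ge-2$ and $S(a)\le E_\omega Z_a$.

The function $z\mapsto E(z-U-y)^+$ has second derivative $\eta(z-y)$. So Itô's formula gives $\Phi(t,y)-\Phi(s,y)=2\int_s^tg(r,y)\,dr$ for $s<t\le a$, where
$$g(r,y)=E_\omega[Z_r\,\eta(Z_r-y)]+E_\omega[1-h(a-r,Z_r)\,;\ Z_r-U>y].$$
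By minimality,
$$S(t)-S(s)\ge\Phi(t,q_t)-\Phi(s,q_t)=2\int_s^tg(r,q_t)\,dr.$$
The function $g$ is Lipschitz in $y$, uniformly in $r\le a$, and $t\mapsto q_t$ is continuous. Summing over partitions with mesh tending to 0 gives
$$E_\omega Z_a+2\ge2\int_0^ag(s,q_s)\,ds.$$

Since $\eta$ vanishes on the negative half-line, the first term of $g(s,q_s)$ is at least $q_s^+\rho_s(q_s)$. Average over $\omega$ and use (3). With $\tilde q_s,\tilde\rho_s$ associated with the $P_\omega$-law of $\zeta_s$, we get
$$\frac{E\zeta_a+2}{2a}\ge\frac1a\int_0^a\Big(\mathbb E[\tilde q_s^+\tilde\rho_s(\tilde q_s)]-E[h(0,\zeta_s)-1\,;\ \zeta_s-U>\tilde q_s]\Big)ds.$$
The left side tends to 0 by (5). As $s\to\infty$, apply Fatou's lemma to the first expectation and dominated convergence to the second, using that $\zeta-U$ has no atoms under $P_\omega$. This gives (6). ∎

**Corollary 5.** *Suppose $\zeta<\infty$ a.s. Let $\kappa>\delta-1$, or let $\kappa=\delta-1$ and assume (E). Then $\kappa>0$ and $E\zeta^\kappa=\infty$.*

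*Proof.* Girsanov's theorem and Cauchy–Schwarz give, for every $R$ and $\omega$,
$$P_\omega(\zeta>R)\ge P_\omega(L^0_1>R)\ge e^{-\Lambda^2}\mathsf Q(L^0_1>R)^2>0.$$
So $q_\omega(p)\to\infty$ as $p\downarrow0$, uniformly in $\omega$.

The event in (6) has $P_\omega$-probability exactly $p$ for every $\omega$. Once $q_\omega(p)\ge R$ for all $\omega$, the right side of (6) is therefore at most
$$p\Big(\delta-1+\mathbb E\sup_{l\ge R}\big(h(0,l)-\delta_0\big)^+\Big).$$
The last expectation tends to 0 as $R\to\infty$ by (H), and it vanishes for $R\ge M$ under (E). Hence there is $p_0>0$ such that, for $p\le p_0$,
$$q_\omega(p)\ge1,\qquad0<\mathbb E\big[q_\omega(p)\rho_\omega(q_\omega(p))\big]\le\kappa p.$$
In particular $\kappa>0$. By Jensen's inequality,
$$\mathbb E\log q_\omega(p)\ge\int_p^{p_0}\mathbb E\frac1{q_\omega(r)\rho_\omega(q_\omega(r))}\,dr\ge\frac1\kappa\log\frac{p_0}p.$$
A second application of Jensen's inequality gives $\mathbb E[q_\omega(p)^\kappa]\ge p_0/p$. Thus
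$$E\zeta^\kappa\ge\int_0^{p_0}\mathbb E[q_\omega(p)^\kappa]\,dp=\infty.\qquad∎$$

Taking $\kappa=0$ shows that **$\zeta=\infty$ a.s. if $\delta<1$, or if $\delta=1$ and (E) holds.** Taking $\kappa=1$ shows that **$E\zeta=\infty$ if $\delta<2$, or if $\delta=2$ and (E) holds.**

### 5.3 Finite mean

Assume the hypotheses of part 3, and put $h_M(x)=\inf_{l\ge M}h(x,l)$. Choose $M$ and $\gamma$ with $2<\gamma<\mathbb Eh_M(0)$. Define the stationary workload process, familiar from queueing theory,
$$W(x)=\sup_{y\le x}\int_y^x(\gamma-h_M(u))\,du.$$

We first show that $\mathbb EW(0)<\infty$. The field $\xi=\gamma-h_M$ satisfies $|\xi|\le b$ for some $b$, and has mean $-2\varepsilon<0$. Put $\Sigma(y)=\int_{-y}^0\xi$. Then
$$W(0)\le b\,\mathrm{Leb}\{y>0:\Sigma(y)>0\}.$$
Fix an integer $R\ge2+2b/\varepsilon$ and divide $[-y,0]$ into $R$ equal blocks. If $\Sigma(y)>0$, then $\xi$ has average above $-\varepsilon$ on at least three blocks, hence on two non-adjacent blocks.

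For a single block this has probability $O(1/y)$, by Chebyshev's inequality and $|\mathrm{Cov}(\xi(0),\xi(r))|\le4b^2\alpha(r)$. Therefore
$$\mathbb P(\Sigma(y)>0)\le c\,\big(y^{-2}+\alpha(y/R)\big).$$
This is integrable at infinity, so $\mathbb EW(0)<\infty$.

Now fix $\omega$ and $a$, and put $w(s)=W(a-s)$. This function is continuous and of finite variation, with $dw\le-(\gamma-h_M(a-s))\,ds$. Also
$$h_M(x)-h(x,z)\le\Lambda M1_{z<M}.$$
So $V=Z+2w\ge Z$ satisfies, on $[0,a]$,
$$dV\le2\sqrt Z\,d\beta+2\big(1-\gamma+\Lambda M1_{Z<M}\big)ds,$$
and consequently
$$d(V^2)\le4V\sqrt Z\,d\beta+4\big(-(\gamma-2)Z+\Lambda M(M+2w)\big)ds.$$
Taking expectations gives
$$(\gamma-2)\,E_\omega\int_0^aL^x_{T_a}dx\le W(a)^2+\Lambda M\int_0^a(M+2W(x))\,dx.$$

For a.e. $\omega$, the ergodic theorem provides a sequence $a_j\to\infty$ along which $W(a_j)$ is bounded. Divide by $a_j$, and use Proposition 3(2) and Fatou's lemma:
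$$(\gamma-2)E\zeta\le\Lambda M\big(M+2\,\mathbb EW(0)\big)<\infty.$$

### 5.4 Return to the whole line

The mirror environment has mean drift $-\delta\le0$. By §5.2, its variables $\check\zeta_b$, defined like $\zeta_b$, increase to $\infty$ a.s.

If $T_{-b}<T_a$, then $L^0_{T_{-b}}\le L^0_{T_a}$. Under $P^{\varphi_n}$ these two local times are independent, being functions of the parts below and above 0. By Lemma 1(1) and non-explosion of $Z$, their laws converge in total variation to the $P_\omega$-laws of $\check\zeta_b$ and $\zeta_a$. For independent variables with these laws we therefore have
$$P^{\varphi_\omega}(T_{-b}<T_a)\le\Pr(\check\zeta_b\le\zeta_a)\longrightarrow0\qquad(b\to\infty).$$

A Brownian motion with bounded drift leaves every bounded interval, so $\varphi_\omega$ is a.s. good. By Lemma 2, $\zeta$ has the same law for $\varphi$ as for $\varphi^+$.

If $\zeta<\infty$ a.s., Proposition 3 gives $X_t\to+\infty$ and $X_t/t\to1/E\zeta$. If $\zeta=\infty$ a.s., the argument just given shows that the mirror excitation is also good. Then $X$ is recurrent, and Proposition 3 applied to $\pm X$ gives $X_t/t\to0$. Together with §§5.1–5.3, this proves Theorem B. ∎

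## 6. Proof of Theorem C

We use the known fact that $X_n/n$ converges a.s. to a constant $v$ in every stationary ergodic elliptic environment [ABO; KZ2, Theorem 4.1].

### 6.1 Reduction to a branching process

We use the backward branching process of [BS, KZ1]. Given $\omega$, sample in advance the independent left or right arrows prescribed by the cookies. Let $F_x(k)$ be the number of left arrows before the $k$-th right arrow at $x$. Put
$$D^a_a=0,\qquad D^a_x=F_x(D^a_{x+1}+1)\quad(x<a),\qquad D_x=\lim_{a\to\infty}\uparrow D^a_x.$$
The arrow field is stationary and ergodic, and $D_0=\infty$ if and only if $D_1=\infty$. So $P(D_0=\infty)\in\{0,1\}$.

By downward induction on $x\in[0,a)$, before $T_a$ the walk makes at most $D^a_x$ left steps and at most $D^a_{x+1}+1$ right steps from $x$. Equality holds if $T_a<\infty$.

Suppose that the mirror variable $\check D_0$ is a.s. infinite. This will follow from §6.3, since the mirror environment has mean drift $-\delta\le0$. The walk a.s. leaves every finite interval. On $\{T_a=\infty\}$ it would therefore hit every $-b$, which gives $\check D_0\le D^a_1+1$, a contradiction. So $T_a<\infty$ for all $a>0$.

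If $D_0=\infty$, symmetry now gives recurrence, and hence $v=0$. If $D_0<\infty$, then $X_n\to+\infty$ and
$$T_a=a+2\sum_{0\le x<a}D^a_x+O(1).$$
Since $D_x^{x+K}\le D_x^a\le D_x$ for $x\le a-K$, the ergodic theorem gives $a^{-1}\sum_{0\le x<a}D^a_x\to ED_0$. Thus $v=1/(1+2ED_0)$.

It remains to decide when $D_0$ is finite and when it is integrable.

### 6.2 First moments

For $n\ge M-1$, the variable $F_x(n+1)$ is the sum of $F_x(M)$ and of $n+1-M$ independent geometric variables with mean 1 and variance 2. Conditioning on the first $M$ arrows gives $E_\omega F_x(M)=M-\delta_x$.

Put $h(x,n)=n+1-E_\omega F_x(n+1)$. Then $h$ is bounded, $h(x,n)=\delta_x$ for $n\ge M-1$, and $\mathrm{Var}_\omega F_x(n+1)\le2n+c$. By stationarity,
$$ED^a_0-ED^{a-1}_0=1-Eh(0,D^a_1).\tag7$$
If $D_0=\infty$, the right side tends to $1-\delta$. So $\delta>1$ implies $D_0<\infty$.

Assume from now on that $D_0<\infty$. For $f(n)=n/(1+\lambda n)$ and $n,n'\ge0$,
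$$\Big|f(n')-f(n)-\frac{n'-n}{(1+\lambda n)^2}\Big|\le\frac{\lambda(n'-n)^2}{(1+\lambda n)^2}.$$
Since $Ef(D_0)=Ef(D_1)$, it follows that
$$\Big|E\frac{1-h(0,D_1)}{(1+\lambda D_1)^2}\Big|\le c\,E\frac{\lambda(1+D_1)}{(1+\lambda D_1)^2}.$$
Letting $\lambda\downarrow0$ gives $Eh(0,D_1)=1$. Hence $ED_0^a=o(a)$ by (7).

### 6.3 The quantile inequality

Fix $p\in(0,1)$. For a nonnegative integer variable $N$, put
$$q(N)=\min\{k\ge0:P_\omega(N>k)\le p\},\qquad A(N)=q(N)\,P_\omega(N=q(N)).$$
Note that $A(N)>0$ exactly when $q(N)\ge1$. For integrable $N$, put
$$S(N)=\min_{k\in\mathbb Z}\{pk+E_\omega(N-k)^+\}=\max\{E_\omega[N\chi]:0\le\chi\le1,\ E_\omega\chi=p\}.$$
The minimum is attained at $q(N)$. The maximum is attained by a function of $N$ that vanishes on $\{N<q(N)\}$.

Let $(N^a_t)_{0\le t\le1}$ be the branching process in which each individual splits at rate 1 and dies at rate 1, started from $N^a_0=(D^a_1+1-M)^+$. Its offspring law at time 1 is geometric with mean 1. We may therefore arrange that
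$$D^a_0=N^a_1+F_0(M)\quad\text{on }\{D^a_1\ge M-1\},$$
with $F_0(M)$ independent of $N^a$ under $P_\omega$. Off this event, $N_1^a=0$. We compare $S(D_1^a)$ and $S(D_0^a)$ in three steps.

- By monotonicity, $S(N^a_0)\ge S(D^a_1)+p(1-M)$.
- We have $\frac d{dt}E_\omega(N^a_t-k)^+=kP_\omega(N^a_t=k)$. Since $q(N^a_t)\le E_\omega N^a_0/p$, the function $t\mapsto S(N^a_t)$ is a minimum of finitely many $C^1$ functions. Hence $S(N^a_1)-S(N^a_0)=\int_0^1A(N^a_t)\,dt$.
- Always $S(D^a_0)\ge S(N^a_1)$. If $q(N^a_1)\ge1$, the maximiser $\chi$ for $N^a_1$ vanishes on $\{N^a_1=0\}$. Using it as a test variable for $D_0^a$ gives $S(D^a_0)\ge S(N^a_1)+p(M-\delta_0)$.

Since $M-\delta_0\le2M$, these steps give
$$S(D^a_0)-S(D^a_1)\ge\int_0^1A(N^a_t)\,dt+p(1-\delta_0)-2Mp\,1_{q(N^a_1)=0}.$$
The $\mathbb P$-means of the left side, summed over $1\le a\le n$, telescope to $\mathbb ES(D^n_0)\le ED^n_0=o(n)$.

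Let $N_t$ be the process started from $(D_1+1-M)^+$. As $a\to\infty$, the laws of $N^a_t$ increase to that of $N_t$. So $q(N^a_t)=q(N_t)$ eventually, and $A(N^a_t)\to A(N_t)$.

Write $q_p=q(N_t)$ and $A_p=A(N_t)$, and let $\langle\cdot\rangle$ denote the average over $\omega$ and $t\in[0,1]$. Fatou's lemma gives
$$\langle A_p\rangle\le p\big(\delta-1+2M\varepsilon(p)\big),\qquad\varepsilon(p):=\mathbb P\big(P_\omega(N_1\ge1)\le p\big).\tag8$$

If the first $M$ arrows at site 1 point left, then $N_0\ge1$. Thus
$$P_\omega(N_1\ge1)\ge\tfrac12\prod_{i\le M}(1-\omega(1,i)).$$
So $\varepsilon(p)\to0$ as $p\downarrow0$, and under uniform ellipticity $\varepsilon(p)=0$ for small $p$.

Since 0 is absorbing, $\langle1_{q_p\ge1}\rangle\ge1-\varepsilon(p)$. The left side of (8) is therefore positive for small $p$. Hence $D_0<\infty$ forces $\delta\ge1$, and under uniform ellipticity it forces $\delta>1$. This argument did not use the sign of $\delta$, so it also applies to the mirror environment. Part 1 follows.

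Under the hypotheses of part 2, Cauchy–Schwarz and (8) give, for all $p$ below some $p_0>0$,
$$\Big\langle\frac{1_{q_p\ge1}}{A_p}\Big\rangle\ge\frac{(1-\varepsilon(p))^2}{p(\delta-1+2M\varepsilon(p))}\ge\frac1p.$$
The set $\{r:q_r=k\}$ has length $P_\omega(N_t=k)$, so
$$\int_p^{p_0}\frac{1_{q_r\ge1}}{A_r}\,dr\le\sum_{k=1}^{q_p}\frac1k\le1+\log(1\vee q_p).$$
Jensen's inequality gives $\langle1\vee q_p\rangle\ge p_0/(ep)$. Since $\int_0^1q_p\,dp=E_\omega N_t\le E_\omega D_1$, we obtain $ED_1=\infty$. This proves part 2.

### 6.4 Positive speed

Take $\gamma\in(2,\delta)$ and put $W(x)=\sup_{y\le x}\sum_{y\le u<x}(\gamma-\delta_u)$. The block argument of §5.3 gives $\mathbb EW(0)<\infty$. Also $W(x+1)\ge W(x)+\gamma-\delta_x$.

Put $V_x=D^a_x+W(x)\ge0$. Given $\omega$ and $D^a_{x+1}=n$, the variable $V_x$ has mean at most $V_{x+1}+1-\gamma+c1_{n<M}$ and variance at most $2n+c$. Therefore
$$E_\omega[V_x^2\mid D^a_{x+1}]\le V_{x+1}^2-2(\gamma-2)D^a_{x+1}+c'(1+W(x+1)).$$
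Taking expectations and summing gives
$$2(\gamma-2)\sum_{x=1}^aE_\omega D^a_x\le W(a)^2+c'\sum_{x=1}^a(1+W(x)).$$
Divide by $a$ along a sequence on which $W(a)$ is bounded, and apply Fatou's lemma as in §5.3. This gives $ED_0<\infty$, hence $v>0$. ∎

## References

- [ABO] G. Amir, N. Berger, T. Orenshtein, *Zero-one law for directional transience of one dimensional excited random walks*, Ann. Inst. H. Poincaré Probab. Statist. 52 (2016); arXiv:1304.7287.
- [AHS] E. Aïdékon, Y. Hu, Z. Shi, *An infinite-dimensional representation of the Ray–Knight theorems*, arXiv:2012.01761.
- [BS] A.-L. Basdevant, A. Singh, *On the speed of a cookie random walk*, Probab. Theory Related Fields 141 (2008).
- [IM] K. Itô, H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer, 1965.
- [KZ1] E. Kosygina, M. Zerner, *Positively and negatively excited random walks on integers, with branching processes*, Electron. J. Probab. 13 (2008), 1952–1979.
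- [KZ2] E. Kosygina, M. Zerner, *Excited random walks: results, methods, open problems*, Bull. Inst. Math. Acad. Sin. (N.S.) 8 (2013), 105–157.
- [NRW] J. R. Norris, L. C. G. Rogers, D. Williams, *Self-avoiding random walk: a Brownian motion model with local time drift*, Probab. Theory Related Fields 74 (1987), 271–287.
- [RS] O. Raimond, B. Schapira, *Excited Brownian motions*, ALEA 8 (2011), 19–41; arXiv:0810.3538.
- [RU] R. T. Rockafellar, S. Uryasev, *Optimization of conditional value-at-risk*, J. Risk 2 (2000).
- [RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
- [T] N. Travers, *Excited random walk in a Markovian environment*, Electron. J. Probab. 23 (2018), paper 43.
- [Z] M. Zerner, *Multi-excited random walks on integers*, Probab. Theory Related Fields 133 (2005).
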